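\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\MRC}{MRC}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mg}{\mathscr{M}_g}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Segre products and irrational components]
{Segre products and irrational components of the Hilbert scheme of points}
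\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farkas, Pandharipande, and Sammartano
that the Hilbert scheme of points of $\Aff^n$ has irreducible components of
arbitrarily large MRC dimension. Their theorem concerns $n\geq 12$, and the proof
given here covers all $n\geq 8$. The main step is an elementary computation showing
that the Segre product of a suitable finite graded algebra with $\CC[s,t]$ has
trivial negative tangents.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hilb(\Aff^n)=\bigsqcup_r \Hilb_r(\Aff^n)$ be the Hilbert scheme of finite
subschemes of complex affine space, where $r$ denotes the length. For $n\leq 2$,
every finite subscheme is a limit of reduced ones \cite{Fogarty}. From $n=3$ on,
further irreducible components appear \cite{Iarrobino}, and few of them have been
described. We give all components their reduced structure. A basic question about
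their birational geometry is the following, see \cite[Problem XX]{JOpen}.

\begin{problem}\label{Problem}
\emph{Must every irreducible component of $\Hilb(\Aff^n)$ be rational?}
\end{problem}

Farkas, Pandharipande, and Sammartano \cite{FPS} settled Problem \ref{Problem}.
For every $n\geq 12$, they found components which dominate the moduli space of
curves $\Mg$. For large $g$, these are not rationally connected, and their MRC
dimensions are unbounded. Their proof selects a family of space curves by
Brill--Noether theory and the Maximal Rank Theorem. It adjoins two variables by
means of a Bia\l ynicki-Birula decomposition, and passes to finite length through a
truncation theorem for graded Hilbert schemes, based on extremal Betti numbers and
uniform regularity bounds. It then applies Jelisiejew's theorem on TNT frames
\cite{JPath}. A further Bia\l ynicki-Birula decomposition treats $n>12$.
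Wu \cite{Wu} has refined the frame construction by a local cohomology argument, so
that one auxiliary variable suffices and $12$ is replaced by $10$.

We prove the theorem of \cite{FPS}, including the statement on MRC dimension, for
all $n\geq 8$ by a single construction. Let $C\subseteq\PP^3$ be a smooth curve
which lies on no quadric and misses the line $z_0=z_1=0$, and let $R$ be its
homogeneous coordinate ring. For large $D$, form the finite algebra
\begin{equation}\label{EqAlgebra}
\bigoplus_{d\geq 0}\ \bigl(R/(z_0^D,z_1^D)\bigr)_d\otimes \CC[s,t]_d\, .
\end{equation}
It is generated by the $8$ elements $z_is,\,z_it$, which explains the bound
on $n$. In degrees below $D$, it is the coordinate ring of the surface
$C\times\PP^1\subseteq\PP^7$.

In Section \ref{SectionSegre}, we show that translations are the only first-order
deformations of \eqref{EqAlgebra} of negative degree. In Section
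\ref{SectionDominant}, we deduce that a nearby point of $\Hilb(\Aff^n)$ determines
a graded algebra. Its equations of degree below $D$ define a surface near
$C\times\PP^1$, and a hyperplane section of that surface is a curve near $C$. Since
every curve occurs and there are only countably many components, some component
dominates $\Mg$. None of the theorems used in the steps of \cite{FPS} listed above
is needed: the torus action enters only through Lemma \ref{LemmaRetraction}, which
we prove directly. Beyond textbook material, we quote only the theorem of Harris
and Mumford on $\Mg$, which is also the source of irrationality in \cite{FPS}.

Several ideas come from earlier work. The plan of dominating $\Mg$ by cutting off
the ideal of a space curve in high degree is that of \cite{FPS}, and truncation was
used earlier by Erman \cite{Erman}. The method of negative tangents originates with
Iarrobino and Emsalem \cite{IE} and was developed by Jelisiejew \cite{JElem,JPath}.
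Lemma \ref{LemmaRetraction} is a weak form of \cite[Theorem 4.5]{JElem}, see also
\cite[Proposition 1.6]{JS}. The closest precedents for \eqref{EqAlgebra} are the
algebras
$$\CC[x,y,z,w]\big/\bigl((x,y)^a+(z,w)^b+(xz-yw)\bigr)\, ,$$
which Satriano and Staal \cite{SS} proved to have trivial negative tangents. They
are the Segre products of $\CC[z_0,z_1]/(z_0^a,z_1^b)$ with $\CC[s,t]$, and reading
them in this way suggested our construction.

\section{Preliminaries}\label{SectionPrelim}

We work over $\CC$. Let $S$ be a standard graded polynomial ring in $n$ variables.
We identify points of $\Hilb(\Aff^n)$ with ideals of $S$ of finite colength. If
$\Lambda$ is a finite set of monomials closed under taking divisors, the ideals $I$
for which $\Lambda$ is a basis of $S/I$ form an affine open subscheme
$U_\Lambda\subseteq\Hilb(\Aff^n)$. These charts cover the Hilbert scheme, and the
tangent space at $I$ is $\Hom_S(I,S/I)$, see \cite[Chapter 18]{MS}.

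Translations and dilations of $\Aff^n$ act on $\Hilb(\Aff^n)$. They preserve each
$U_\Lambda$, because they preserve the span of $\Lambda$. They preserve each
irreducible component, because they form a connected group. The tangent vectors at
$I$ arising from translations are the maps $f\mapsto \partial f \bmod I$, where
$\partial$ is a derivation with constant coefficients. The fixed points of the
dilations are the homogeneous ideals, and the weight spaces of the tangent space at
such a point are the graded pieces of $\Hom_S(I,S/I)$. Following \cite{JElem}, we
say that a homogeneous ideal has \emph{trivial negative tangents} if every tangent
vector of negative degree arises from a translation.

Every smooth connected projective curve of genus $g\geq 2$ can be embedded in
$\PP^3$ so as to lie on no quadric. Indeed, embed it by a line bundle of degree
$2g+2$ and project to $\PP^3$ \cite[IV.3.2, IV.3.5]{Hartshorne}. A smooth curve of
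degree $\delta$ on a quadric either is a plane curve, of genus $\binom{\delta-1}{2}$,
or has genus $(a-1)(b-1)$ for positive integers with $a+b=\delta$
\cite[IV.6.4.1]{Hartshorne}. Either case would give $\delta\leq g+3<2g+2$.

For an irreducible variety $X$, let $\MRC(X)$ be the base of the maximal rationally
connected fibration of a smooth projective model of $X$. Its dimension is the
\emph{MRC dimension} of $X$. This is $0$ when $X$ is rationally connected, and
$\dim X$ when $X$ is of general type. A dominant rational map $X\dashrightarrow Y$
induces a dominant rational map $\MRC(X)\dashrightarrow\MRC(Y)$
\cite[Theorem IV.5.5]{Kollar}. The moduli space $\Mg$ is irreducible of dimension
$3g-3$, and Harris and Mumford \cite{HM} proved that it is of general type for all
odd $g\geq 25$.

\section{Segre products of finite graded algebras}\label{SectionSegre}

Let $m\geq 2$ and $c\geq 0$, and put
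$$P=\CC[z_0,\ldots,z_m]\, ,\qquad
S=\CC[x_0,\ldots,x_m,\,y_0,\ldots,y_m,\,w_1,\ldots,w_c]\, .$$
For a homogeneous ideal $J\subseteq P$, let $J^\sharp\subseteq S$ be the kernel of
the map
$$S\to (P/J)[s,t]\, ,\qquad x_i\mapsto z_is\, ,\quad y_i\mapsto z_it\, ,\quad
w_l\mapsto 0\, .$$
We identify $S/J^\sharp$ with the image, which is the Segre product of $P/J$ and
$\CC[s,t]$:
\begin{equation}\label{EqSegre}
(S/J^\sharp)_d=(P/J)_d\otimes\CC[s,t]_d\, .
\end{equation}
The ideal $0^\sharp$ is the ideal of the Segre variety $\PP^m\times\PP^1$. It is
generated by the variables $w_l$ and the minors $q_{ij}=x_iy_j-x_jy_i$. The quotient
$J^\sharp/0^\sharp=\bigoplus_d J_d\otimes\CC[s,t]_d$ is generated as an $S$-module
by the elements
\begin{equation}\label{EqGenerators}
f\,s^{d-j}t^j\, ,\qquad 0\leq j\leq d=\deg f\, ,
\end{equation}
where $f$ runs through homogeneous generators of $J$.

\begin{thm}\label{TheoremSegre}
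Let $J\subseteq P$ be an ideal of finite colength generated by forms of degrees at
least $3$ and at most $D$. Suppose that no nonzero homogeneous element of $B=P/J$
of degree less than $D$ is annihilated by all of $z_0,\ldots,z_m$. Then $J^\sharp$
has trivial negative tangents.
\end{thm}

\begin{proof}
Let $\varphi\colon J^\sharp\to S/J^\sharp\subseteq B[s,t]$ be $S$-linear of degree
$-e<0$. We first subtract a derivation from $\varphi$ to make it vanish on
$0^\sharp$. This step is part of the classical rigidity of the Segre cone
\cite{GK}, and we include the computation. For distinct $i,j,k$, the relation
$x_iq_{jk}+x_jq_{ki}+x_kq_{ij}=0$ gives, after cancelling $s$,
\begin{equation}\label{EqMinors}
z_i\,\varphi(q_{jk})+z_j\,\varphi(q_{ki})+z_k\,\varphi(q_{ij})=0\, .
\end{equation}
Since $B$ and $P$ agree in degrees at most $2$, we may read \eqref{EqMinors} in
$P[s,t]$.

If $e\geq2$, then $\varphi(w_l)=0$ for degree reasons, and the $\varphi(q_{ij})$
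are constants, which vanish by \eqref{EqMinors}. If $e=1$, then $\varphi(q_{jk})$
is bilinear in $z$ and $(s,t)$, and \eqref{EqMinors} shows that it vanishes modulo
$(z_j,z_k)$. As $q_{kj}=-q_{jk}$, we can write
$$\varphi(q_{jk})=z_j\ell_{jk}-z_k\ell_{kj}\, ,\qquad \ell_{jk}\in\CC[s,t]_1\, .$$
The coefficient of $z_iz_j$ in \eqref{EqMinors} is $\ell_{jk}-\ell_{ik}$. So
$\ell_{jk}$ depends only on $k$, say $\ell_{jk}=\alpha_ks-\beta_kt$. The derivation
with constant coefficients
$$\sum_k\Bigl(\beta_k\frac{\partial}{\partial x_k}
+\alpha_k\frac{\partial}{\partial y_k}\Bigr)
+\sum_l\varphi(w_l)\frac{\partial}{\partial w_l}$$
therefore agrees with $\varphi$ on all $q_{jk}$ and all $w_l$, and we subtract it.

Now $\varphi$ factors through $J^\sharp/0^\sharp$, and it remains to show that it
kills the generators \eqref{EqGenerators}. Fix a generator $f$ of $J$ of degree
$d\leq D$, and put
$$p_j=\varphi(f\,s^{d-j}t^j)\in B_{d-e}\otimes\CC[s,t]_{d-e}\, .$$
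For $0\leq j<d$, the identity
$y_i\cdot f\,s^{d-j}t^j=x_i\cdot f\,s^{d-j-1}t^{j+1}$ gives
$$z_i\,(t\,p_j-s\,p_{j+1})=0\qquad\text{for all } i\, .$$
The coefficients of $t\,p_j-s\,p_{j+1}\in B[s,t]$ lie in $B_{d-e}$, and $d-e<D$. By
the hypothesis on $B$, we have $t\,p_j=s\,p_{j+1}$, and hence $t^jp_0=s^jp_j$ for
all $j$. In the equation $t^dp_0=s^dp_d$, the left side is divisible by $t^d$,
while the right side has degree less than $d$ in $t$. Thus $p_0=0$, and then every
$p_j$ is zero.
\end{proof}

\section{Dominant maps to the moduli space of curves}\label{SectionDominant}

Near an ideal with trivial negative tangents, each component of the Hilbert scheme
retracts onto its locus of homogeneous ideals. The principle is due to Jelisiejew
\cite{JElem}. For a single reduced component it has the following short proof.

\begin{lemma}\label{LemmaRetraction}
Let $Z$ be an irreducible component of $\Hilb_r(\Aff^n)$ with $r\geq1$, let
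$U=Z\cap U_\Lambda$, and let $F\subseteq U$ be the reduced closed subscheme of
homogeneous ideals. If some $I\in F$ has trivial negative tangents, there is a
morphism $\pi\colon U\to F$ which is the identity on $F$.
\end{lemma}

\begin{proof}
Let $\gamma\colon U\to\Aff^n$ be the centre of mass: the coordinates of
$\gamma(I')$ are the traces of the variables acting on $S/I'$, divided by $r$. The
map $\gamma$ commutes with translations and dilations. Translation therefore gives
an isomorphism
$$U\cong\Aff^n\times U_0\, ,\qquad U_0=\gamma^{-1}(0)\supseteq F\, .$$
In particular, $U_0=\Spec A$ for a Noetherian domain $A$, which is
$\mathbb{Z}$-graded by the dilations.

The tangent space $T_IU_0$ is a graded subspace of $\Hom_S(I,S/I)$ which meets the
translations only in $0$, so it lies in nonnegative degrees. Let $\nn\subseteq A$
be the maximal ideal of the point $I$. With the appropriate choice of sign for the
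grading of $A$, the dual space $\nn/\nn^2$ lies in nonnegative degrees, and hence
so does $A/\nn^k$ for every $k$. An element of $A$ of negative degree thus belongs
to $\bigcap_k\nn^k$, which is zero by Krull's intersection theorem.

We conclude that $A=A_0\oplus A_{>0}$. The fixed locus $F$ is then
$\Spec(A/A_{>0})\cong\Spec A_0$, and the inclusion $A_0\subseteq A$ defines a
retraction $U_0\to F$. Its composition with the projection $U\to U_0$ is the
required map.
\end{proof}

\begin{thm}\label{MainTheorem}
Let $n\geq 8$. For every $g\geq 2$, some irreducible component of $\Hilb(\Aff^n)$
admits a dominant rational map to $\Mg$. Consequently, $\Hilb(\Aff^n)$ has
components which are not rationally connected, and the MRC dimensions of its
components are unbounded.
\end{thm}

\begin{proof}
We use the notation of Section \ref{SectionSegre} with $m=3$ and $c=n-8$. Let $C$
be any smooth connected projective curve of genus $g$. We will construct a morphism
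from an open subset of a component to $\Mg$ whose image contains $[C]$, and then
let $C$ vary.

\smallskip\noindent\emph{The ideal.}
Embed $C$ in $\PP^3$ so that it lies on no quadric, and choose coordinates in which
it misses the line $z_0=z_1=0$. Let $J_C\subseteq P$ be its ideal, and let
$R=P/J_C$. Then $K=J_C^\sharp$ is the homogeneous prime ideal of the surface
$$C\times\PP^1\subseteq\PP^7\subseteq\PP^{n-1}\, .$$
Fix homogeneous generators $f_1,\ldots,f_k$ of $K$. Choose $D$ so large that the
$f_i$ have degrees less than $D$, and that both $J_C$ and the module of syzygies of
the $f_i$ are generated in degrees less than $D$. Put
$$J=J_C+(z_0^D,z_1^D)\, ,\qquad I=J^\sharp\, .$$
The ideal $J$ has finite colength, since $z_0$ and $z_1$ have no common zero on
$C$. By \eqref{EqSegre}, so does $I$, and $I_d=K_d$ for $d<D$.

The generators of $J$ have degrees between $3$ and $D$. If $b$ is a nonzero element
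of $(P/J)_d=R_d$ with $d<D$, then $bR_1\subseteq R_{d+1}$ has dimension $4$,
because $R$ is a domain. The kernel of $R_{d+1}\to(P/J)_{d+1}$ has dimension at
most $2$, so some $z_ib$ is nonzero in $P/J$. By Theorem \ref{TheoremSegre}, $I$
has trivial negative tangents. Choose a component $Z$ and a chart $U_\Lambda$
containing $I$, and let $\pi\colon U\to F$ be given by Lemma \ref{LemmaRetraction}.

\smallskip\noindent\emph{A family of surfaces.}
The universal ideal over $F$ is homogeneous, and the degree $d$ part of its
quotient is free on the monomials of degree $d$ in $\Lambda$. Let
$\XX\subseteq F\times\PP^{n-1}$ be the subscheme defined by the forms of degree
less than $D$ in the universal ideal. The fibre of $\XX$ over $I$ is
$C\times\PP^1$. We check that $\XX\to F$ is flat along this fibre by the standard
method of lifting relations.

Let $\OO$ be the local ring of $F$ at $I$, and let $\II\subseteq\OO\otimes S$ be
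the universal ideal over $\OO$. Lift the $f_i$ to homogeneous elements of $\II$.
The lifts define a graded map
$$\Phi\colon\bigoplus_i(\OO\otimes S)(-\deg f_i)\to\OO\otimes S\, .$$
For $d<D$, we have $\II_d\otimes_\OO\CC=I_d=K_d$, so the image of $\Phi_d$ is
$\II_d$ by Nakayama's lemma. Hence the image of $\Phi$ defines $\XX$ over $\OO$,
and $\coker\Phi_d$ is free for $d<D$. In every degree $d$, the map $\Phi_d$ is a
map of finite free $\OO$-modules, so
$$\Tor_1^\OO(\coker\Phi_d,\CC)=
\coker\bigl(\ker\Phi_d\to\ker(\Phi_d\otimes_\OO\CC)\bigr)\, .$$
Thus $\coker\Phi_d$ is free exactly when all syzygies of degree $d$ among the $f_i$
lift to $\ker\Phi$. The syzygies of degree less than $D$ therefore lift. They
generate all syzygies, so all syzygies lift, and $\coker\Phi$ is flat over $\OO$.

\smallskip\noindent\emph{A family of curves.}
Since its fibre over $I$ is smooth, $\XX\to F$ is smooth along that fibre. Let
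$\Gamma\subseteq\XX$ be the hyperplane section $x_0=y_1$. On $C\times\PP^1$, this
equation reads $z_0s=z_1t$ and cuts out the graph of the morphism
$$(z_1:z_0)\colon C\to\PP^1\, ,$$
a smooth divisor isomorphic to $C$. Hence $\Gamma\to F$ is also smooth along the
fibre over $I$. Being proper, it is a smooth family of connected curves of genus
$g$ over a neighbourhood of $I$. Let $F^\circ\subseteq F$ be the largest open set
over which it is such a family. We obtain a morphism
$$\mu\colon\pi^{-1}(F^\circ)\longrightarrow F^\circ\longrightarrow\Mg\, ,
\qquad \mu(I)=[C]\, ,$$
defined on a nonempty open subset of $Z$.

\smallskip\noindent\emph{Dominance.}
Fix one retraction $\pi$ for each pair $(Z,\Lambda)$ that occurs. The morphism
$\mu$ then depends only on the triple $(Z,\Lambda,D)$, and there are countably many
such triples. Since $C$ was arbitrary, the images of these countably many morphisms
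cover $\Mg(\CC)$. An irreducible complex variety is not a countable union of proper
closed subsets, so one of the morphisms is dominant.

For odd $g\geq25$, the space $\Mg$ is of general type. A component $Z$ dominating
it satisfies
$$\dim\MRC(Z)\geq\dim\MRC(\Mg)=3g-3\, ,$$
which proves the remaining assertions.
\end{proof}

\section{Questions}

Theorem \ref{MainTheorem} says nothing about $3\leq n\leq 7$. The case $n=3$ is
singled out in \cite{FPS}. Theorem \ref{TheoremSegre} is available in $6$
variables, but smooth plane curves move in rational families, so another source of
irrationality would be needed there.

\begin{question}
Is there an ideal $J\subseteq\CC[z_0,z_1,z_2]$ as in Theorem \ref{TheoremSegre}
such that $J^\sharp$ lies on an irrational component of $\Hilb(\Aff^6)$?
\end{question}

The proof never examines tangent vectors of nonnegative degree or obstructions. It
therefore gives no information on the scheme structure, and the question of
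reducedness raised in \cite{FPS} applies here as well.

\begin{question}
Is $\Hilb(\Aff^n)$ generically reduced along the components obtained in the proof
of Theorem \ref{MainTheorem}?
\end{question}

\end{document}
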